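\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\tls}{\tau_{\textsc{ls}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title{The uniform mixing time of the transvection walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the random walk on $\SL_n(\Z/m\Z)$ driven by elementary row operations has $\ell^2$ and $\ell^\infty$ mixing times of order $n^2\log m$, uniformly in $n\ge3$ and $m\ge2$. This settles, in those norms, a problem going back to Diaconis and Saloff-Coste (1996), and lowers the best known total-variation bound for $m=2$ from $O(n^2\log n)$ to $O(n^2)$. As a consequence, we find the order of the uniform mixing time of the product replacement chain on every finite abelian group. The proof bounds heat-kernel traces by a block recursion, loosely inspired by the conditioning on whole color classes that Salez introduced for the multislice.
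\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{The transvection walk}
Fix integers $n\ge3$ and $m\ge2$. Write $[n]=\{1,\ldots,n\}$ and $\Z_m=\Z/m\Z$, and let
\[
G\ :=\ \SL_n(\Z_m).
\]
For distinct $i,j\in[n]$, the \emph{elementary transvection} $s_{ij}\in G$ is the identity matrix $I$ with an extra $1$ in position $(i,j)$. Multiplying on the left by $s_{ij}^{\pm1}$ adds row $j$ to row $i$, or subtracts it, and these operations generate $G$. The \emph{transvection walk} moves from $x\in G$ to $s_{ij}^{\pm1}x$, where the ordered pair $(i,j)$ and the sign are chosen uniformly at random. Its transition matrix $P$ is symmetric, and its stationary law $\pi$ is uniform on $G$. The model contains or projects onto several well-studied chains:
\begin{enumerate}[(i)]
\item the walk on invertible binary matrices by random row additions, which is the case $m=2$;
\item the walk on $\{0,1\}^n\setminus\{0\}$ performed by a single column of that matrix;
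\item the \emph{product replacement chain} \cite{CLMNO} on a finite abelian group $\Gamma$, which replaces the entry $x_i$ of a generating tuple $(x_1,\ldots,x_n)\in\Gamma^n$ with $x_i\pm x_j$.
\end{enumerate}

\subsection{Mixing times}
For $q\in[1,\infty]$, the $\ell^q$ distance to equilibrium and the $\ell^q$ mixing time are
\[
d_q(t)\ :=\ \max_x\left\|\frac{P^t(x,\cdot)}{\pi(\cdot)}-1\right\|_{\ell^q(\pi)},\qquad t_q\ :=\ \min\left\{t\colon d_q(t)\le\frac12\right\}.
\]
Thus $t_1$ is the usual total-variation mixing time, $t_\infty$ is the \emph{uniform} mixing time, and $t_1\le t_2\le t_\infty$. Each $d_q$ is non-increasing. Since we are dealing with a symmetric walk on a group,
\begin{equation}\label{eq:trace}
d_\infty(2t)\ =\ d_2(t)^2\ =\ \tr P^{2t}-1.
\end{equation}
Two classical parameters of the Laplacian $L:=\id-P$ control these distances. The \emph{spectral gap} is the smallest non-zero eigenvalue of $L$. The \emph{log-Sobolev constant} $\tls$ is the smallest number such that
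\[
\ent(f^2)\ \le\ \tls\,\langle f,Lf\rangle\qquad\textrm{for all }f\colon G\to\R,
\]
where $\ent(h)=\EE[h\log h]-\EE[h]\log\EE[h]$, and where expectations and inner products refer to $\pi$. In continuous time, the $\ell^2$ mixing time is at most of order $\log|G|$ divided by the gap, and at most of order $\tls\log\log|G|$, see \cite{DSClsi}. All logarithms are natural.

\subsection{Related works}
The study of this walk was started by Diaconis and Saloff-Coste \cite{DSCgen}, who proved an $\ell^2$ bound of order $n^4$ for $m=2$. Lubotzky and Pak \cite{LP} connected the problem to Kazhdan's property (T). Building on work of Burger \cite{Burger} and Shalom \cite{Shalom}, Kassabov then found the order of the relevant Kazhdan constant.

\begin{theorem}[Kassabov \cite{Kassabov}]\label{th:kassabov}
Let $n\ge3$. In any unitary representation of $\SL_n(\Z)$ without non-zero invariant vectors, every vector $v$ satisfies
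\[
\max_{i\ne j}\|s_{ij}v-v\|\ \ge\ \frac{\|v\|}{42\sqrt n+860}.
\]
\end{theorem}

It follows that the spectral gap has order $1/n$, and that the walk mixes in $O(n^3\log m)$ steps. The next improvement came twenty years later, from a decomposition of entropy over the individual rows.

\begin{theorem}[Ben-Hamou \cite{BH}]\label{th:BH}
For $m=2$, we have $\tls=O(n^2)$, and the mixing time is $O(n^2\log n)$.
\end{theorem}

To our knowledge, this is the best bound available for $m=2$, even in total variation. Ben-Hamou and Overgaard \cite{BHO} have extended the log-Sobolev approach to prime moduli, and Pillai and Smith \cite{PS} have studied the projection onto $k$ columns. Wang \cite{Wang} has found the asymptotic log-Sobolev constant of the related walk that uses all transvections. Sharp total-variation results are known for a single column \cite{CG,BHP}, and for product replacement on a fixed group as $n\to\infty$ \cite{PTZ}.

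For the whole matrix, the upper bounds have remained far from the counting bound. The walk reaches at most $(2n^2)^t$ states in $t$ steps, whereas $|G|\ge m^{n(n-1)}$, so that
\begin{equation}\label{eq:counting}
t_1\ \ge\ c\,\frac{n^2\log m}{\log n}
\end{equation}
for a universal $c>0$. The following question has therefore stayed open, in every $\ell^q$ norm and already for $m=2$.

\begin{question}\label{q:main}
What is the order of magnitude of the mixing time of the transvection walk?
\end{question}

Better estimates on the two classical parameters cannot help. The gap is already known, and we will see that $\tls\ge\frac34n^2\log m$. The standard log-Sobolev bound is thus never smaller in order than $n^2\log m\log n$.

\section{Results}

\subsection{Main estimate}
We answer Question \ref{q:main} for every $q\in[2,\infty]$ and all values of the parameters.

\begin{theorem}[Uniform mixing time]\label{th:main}
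There is a universal constant $C$ such that, for all $n\ge3$ and $m\ge2$,
\[
\frac14\,n^2\log m\ \le\ t_2\ \le\ t_\infty\ \le\ C\,n^2\log m.
\]
More precisely, $d_\infty(t)\le e^{-t/(Cn)}$ for all $t\ge Cn^2\log m$.
\end{theorem}

For $m=2$, this removes the logarithm from the mixing bound in Theorem \ref{th:BH}: after $O(n^2)$ random row additions, every invertible matrix has probability $(1+o(1))/|G|$.

\begin{remark}[Total variation]
Theorem \ref{th:main} gives $t_1=O(n^2\log m)$, which is within a factor of order $\log n$ of (\ref{eq:counting}). We do not determine the order of $t_1$ itself. Our lower bound on $t_2$ comes from an exponentially unlikely event, which total variation does not see.
\end{remark}

\subsection{Product replacement on abelian groups}
Let $\Gamma$ be a finite abelian group of \emph{exponent} $m\ge2$, meaning that $m$ is the least common multiple of the orders of its elements. The group $G$ acts on $\Gamma^n$. Started from a generating tuple, the product replacement chain is irreducible on the orbit $\Omega$ of that tuple. We write $t_q(\Omega)$ for its mixing times there.

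\begin{corollary}[Product replacement]\label{co:pr}
For every such $\Gamma$, every $n\ge3$ and every orbit $\Omega$ of generating $n$-tuples,
\[
\frac14\,n^2\log m\ \le\ t_2(\Omega)\ \le\ t_\infty(\Omega)\ \le\ C\,n^2\log m.
\]
\end{corollary}

The uniform mixing time therefore depends on $\Gamma$ only through its exponent, up to universal factors. For comparison, Theorem \ref{th:kassabov} gives the bound $O(n^2\log|\Gamma|)$, and $\log|\Gamma|$ can be as large as $n\log m$.

\subsection{Spectrum and log-Sobolev constant}
Our proof controls the whole spectrum of $L$. It also yields the order of $\tls$ for every modulus.

\begin{corollary}[Spectral estimates]\label{co:spec}
There is a universal constant $C'$ such that:
\begin{enumerate}[(a)]
\item for each $x\ge0$, at most $2m^{C'n^2x}$ eigenvalues of $L$ lie in $[0,x]$, counted with multiplicity;
\item in any irreducible unitary representation of $G$ of dimension $D$, every eigenvalue of $L$ is at least $\log D/(C'n^2\log m)$;
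\item $\frac34n^2\log m\le\tls\le2C'n^2\log m$.
\end{enumerate}
\end{corollary}

\section{Proofs}

\subsection{General strategy}\label{sec:strategy}
To determine the log-Sobolev constant of the multislice, Salez \cite{Salez} modified the site-by-site martingale method in two ways. He conditioned on a whole color class at once, and he combined the resulting decompositions with unequal weights that favor the small classes. Our two steps are loosely inspired by the first idea, and our weights resemble his, with rows in the role of sites and with the trace (\ref{eq:trace}) in the role of entropy.
\begin{enumerate}[(i)]
\item We split a set of rows into two color classes $A$ and $B$, and treat all the additions of rows of $B$ to rows of $A$ as a single block. The Fourier modes of this block are matrices, and a mode of rank $r$ turns out to cost $r$ times the energy that the spectral gap would predict.
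\item We repeat the splitting inside each class, and weight each pair of rows by the number of classes that contain it. Pairs inside small classes get a large weight, but the average weight is at most $2$.
\end{enumerate}
The passage to the Fourier modes of an abelian block is the classical argument for relative property (T) \cite{Burger,Shalom,Kassabov}. Sorting those modes by rank goes back to Howe, see \cite{GH}. As in \cite{BH}, the analysis of one row rests on the log-Sobolev inequality for the hypercube.

We now set up the notation. An element $g\in G$ acts unitarily on the complex space $\ell^2(G)$ by $(gf)(x)=f(g^{-1}x)$, and we use the same symbol for this operator. Note that
\begin{equation}\label{eq:character}
\tr g\ =\ |G|\,{\bf 1}_{(g=I)}.
\end{equation}
For distinct $i,j\in[n]$ and for $S\subseteq[n]$, define
\[
L_{ij}:=\id-\frac{s_{ij}+s_{ij}^{-1}}2,\qquad Q_{ij}:=\id-\frac1m\sum_{a=0}^{m-1}s_{ij}^a,\qquad Q_S:=\sum_{\substack{i,j\in S\\ i\ne j}}Q_{ij}.
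\]
Then $L$ is the average of the $n(n-1)$ operators $L_{ij}$, and $Q_{ij}$ is the orthogonal projection onto the orthogonal complement of the functions fixed by $s_{ij}$. Writing $\preceq$ for the positive semi-definite order, we have
\begin{equation}\label{eq:LQ}
\langle f,L_{ij}f\rangle=\tfrac12\|s_{ij}f-f\|^2\qquad\textrm{and}\qquad0\preceq L_{ij}\preceq2Q_{ij}.
\end{equation}
We work with $Q_{[n]}$ first, and return to $L$ in Section \ref{sec:final}.

Let $A,B\subseteq[n]$ be disjoint and non-empty. For $X\in\Z_m^{A\times B}$, let $u(X)\in G$ be the identity matrix with the block $X$ inserted in rows $A$ and columns $B$. These matrices form an abelian group $U_{A,B}$, isomorphic to $\Z_m^{A\times B}$. Its characters are indexed by matrices $M\in\Z_m^{A\times B}$:
\[
\chi_M(X)\ :=\ \zeta^{\sum_{i,j}M_{ij}X_{ij}},
\]
where $\zeta$ is a fixed primitive complex $m$-th root of unity. The operators
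\begin{equation}\label{eq:Pi}
\Pi_M\ :=\ \frac1{|U_{A,B}|}\sum_X\overline{\chi_M(X)}\,u(X)
\end{equation}
are mutually orthogonal projections that sum to $\id$, and $u(X)\Pi_M=\chi_M(X)\Pi_M$.

The \emph{rank} of a finite abelian group is the smallest size of a generating set. We let $\rk(M)$ be the rank of the subgroup of $\Z_m^B$ generated by the rows of $M$. For prime $m$, this is the usual rank. Our main object is the operator
\[
R_{A,B}\ :=\ \sum_M\rk(M)\,\Pi_M.
\]
The two steps above correspond to the following two propositions.

\begin{proposition}[Two-color estimate]\label{pr:block}
For all disjoint non-empty sets $A,B\subseteq[n]$,
\[
|A|\,R_{A,B}\ \preceq\ 13\,Q_{A\cup B}.
\]
\end{proposition}

\begin{proposition}[Trace estimate]\label{pr:trace}
We have $\tr\exp\left(-320(\log m)\,Q_{[n]}\right)\le m^{2n}$.
\end{proposition}

Proposition \ref{pr:trace} brings the trace from $|G|$, which is about $m^{n^2}$, down to $m^{2n}$. From there, the spectral gap is enough to finish.

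Before turning to the proofs, we record how $\Pi_M$ behaves under conjugation. Let $G_A\le G$ consist of the matrices that agree with $I$ outside $A\times A$, and identify it with a group of $A\times A$ matrices. For $g\in G_A$ and $h\in G_B$, we have $g\,u(X)g^{-1}=u(gX)$ and $h\,u(X)h^{-1}=u(Xh^{-1})$. Changing variables in (\ref{eq:Pi}) gives
\begin{equation}\label{eq:conj}
g^{-1}\Pi_M\,g\ =\ \Pi_{g^\top M},\qquad h\,\Pi_Mh^{-1}\ =\ \Pi_{Mh^\top}.
\end{equation}
Multiplying $M$ on either side by an invertible matrix preserves $\rk(M)$. Hence
\begin{equation}\label{eq:commute}
R_{A,B}\ \textrm{ commutes with every element of }G_A\textrm{ and of }G_B.
\end{equation}

\subsection{The two-color estimate}
Write $|x|$ for the number of non-zero entries of a vector or matrix $x$. The next lemma says that a function cannot both be concentrated on sparse vectors and vary slowly along many independent directions.

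\begin{lemma}[One row]\label{lm:row}
Let $v_1,\ldots,v_k\in\Z_m^B$ generate a subgroup of rank $r$. Then every $\phi\colon\Z_m^B\to\R$ satisfies
\[
\frac12\sum_{j=1}^k\sum_x\big(\phi(x+v_j)-\phi(x)\big)^2+2\sum_x|x|\,\phi(x)^2\ \ge\ \frac r3\sum_x\phi(x)^2.
\]
\end{lemma}

\begin{proof}
We may assume that $r\ge1$. Call the subgroup $V$. By the structure theorem for finite abelian groups, there is a prime $p$ dividing $m$ such that $V[p]:=\{v\in V\colon pv=0\}$ has dimension $r$ over $\F_p$. Now $V[p]$ is a subspace of $(\frac mp\Z_m)^B\cong\F_p^B$. We can therefore choose $J\subseteq B$ with $|J|=r$ such that restriction to the coordinates in $J$ is injective on $V[p]$. Denote this restriction by a bar. The group $\bar V\le\Z_m^J$ then satisfies
\[
|\bar V/p\bar V|\ =\ |\bar V[p]|\ =\ p^r.
\]
After relabeling, we may assume that $\bar v_1,\ldots,\bar v_r$ form a basis of $\bar V/p\bar V$. We use this basis to identify $\bar V/p\bar V$ with $\F_p^r$.

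Fix $x\in\Z_m^B$, and consider the cube
\[
x^\epsilon\ :=\ x+\epsilon_1v_1+\cdots+\epsilon_rv_r,\qquad\epsilon\in\{0,1\}^r.
\]
We claim that, for each $K\subseteq J$, at most $2^{|K|}$ values of $\epsilon$ are such that $x^\epsilon$ vanishes on $J\setminus K$. Indeed, if $\epsilon$ and $\epsilon'$ both have this property, then $\sum_j(\epsilon_j-\epsilon_j')\bar v_j$ belongs to the group of elements of $\bar V$ supported in $K$. That group embeds in $\Z_m^K$, so it has rank at most $|K|$, and its image in $\F_p^r$ has dimension at most $|K|$. Thus all these $\epsilon$, viewed as points of $\F_p^r$, lie in an affine subspace of dimension at most $|K|$. The points of such a subspace are determined by a fixed set of at most $|K|$ coordinates, and the claim follows.

Let $\EE$ denote the average over $\epsilon\in\{0,1\}^r$. Summing over the possible supports $K$ of the restriction of $x^\epsilon$ to $J$, we obtain
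\begin{equation}\label{eq:laplace}
\EE\left[e^{-2|x^\epsilon|}\right]\ \le\ \sum_{K\subseteq J}e^{-2|K|}\,2^{|K|-r}\ =\ \left(\frac{1+2e^{-2}}2\right)^r\ \le\ e^{-r/3}.
\end{equation}

Now set $\psi(\epsilon):=\phi(x^\epsilon)$, and let $\nabla_j\psi$ be the change in $\psi$ when $\epsilon_j$ is flipped. The log-Sobolev inequality for the hypercube \cite{Gross} and the variational inequality for entropy read
\[
\ent(\psi^2)\le\frac12\sum_{j=1}^r\EE\left[(\nabla_j\psi)^2\right],\qquad\EE[\psi^2w]\le\ent(\psi^2)+\EE[\psi^2]\log\EE[e^w],
\]
the second being valid for any real function $w$. Taking $w(\epsilon)=-2|x^\epsilon|$ and using (\ref{eq:laplace}), we get
\[
\frac r3\,\EE[\psi^2]\ \le\ \frac12\sum_{j=1}^r\EE\left[(\nabla_j\psi)^2\right]+2\,\EE\left[|x^\epsilon|\,\psi^2\right].
\]
Finally, sum this over $x$. Since $x\mapsto x^\epsilon$ is a bijection for each $\epsilon$, we obtain the desired inequality with $j$ ranging over $1,\ldots,r$ only. The terms with $j>r$ are non-negative.
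\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:block}]
Fix $f\in\ell^2(G)$, and set $\phi(M):=\|\Pi_Mf\|$. We bound the energy of each generator from below in terms of $\phi$.

If $i\in A$ and $j\in B$, then $s_{ij}$ acts on the range of $\Pi_M$ as the scalar $\zeta^{M_{ij}}$. Hence
\begin{equation}\label{eq:potential}
\langle f,Q_{ij}f\rangle\ =\ \sum_M{\bf 1}_{(M_{ij}\ne0)}\,\phi(M)^2.
\end{equation}
If $i,j\in A$ are distinct, then (\ref{eq:conj}) gives $\|\Pi_Ms_{ji}f\|=\phi(s_{ij}M)$. By (\ref{eq:LQ}) and the triangle inequality,
\begin{equation}\label{eq:kinetic}
2\langle f,Q_{ji}f\rangle\ \ge\ \frac12\sum_M\|\Pi_Ms_{ji}f-\Pi_Mf\|^2\ \ge\ \frac12\sum_M\big(\phi(s_{ij}M)-\phi(M)\big)^2.
\end{equation}

Fix $i\in A$, and let $M_{-i}$ be the matrix $M$ with row $i$ deleted (of rank $0$ if no row remains). With $M_{-i}$ frozen, $\phi$ is a function of row $i$, and the maps $M\mapsto s_{ij}M$ translate this row by the rows of $M_{-i}$. We apply Lemma \ref{lm:row} and sum over $M_{-i}$. In view of (\ref{eq:potential}) and (\ref{eq:kinetic}), this yields
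\[
2\sum_{j\in A\setminus\{i\}}\langle f,Q_{ji}f\rangle+2\sum_{j\in B}\langle f,Q_{ij}f\rangle\ \ge\ \frac13\sum_M\rk(M_{-i})\,\phi(M)^2.
\]
As $i$ ranges over $A$, no ordered pair appears twice on the left. Consequently,
\begin{equation}\label{eq:summed}
6\,\langle f,Q_{A\cup B}f\rangle\ \ge\ \sum_M\phi(M)^2\sum_{i\in A}\rk(M_{-i}).
\end{equation}
Next, we have
\[
\sum_{i\in A}\rk(M_{-i})\ \ge\ \frac{|A|-1}2\,\rk(M).
\]
Indeed, if $\rk(M)\ge2$, then every term is at least $\rk(M)-1\ge\rk(M)/2$. If $\rk(M)=1$, then some row is non-zero, so at least $|A|-1$ terms are positive. Therefore (\ref{eq:summed}) implies
\[
(|A|-1)R_{A,B}\ \preceq\ 12\,Q_{A\cup B}.
\]
On the other hand, (\ref{eq:potential}) and the bound $\rk(M)\le|M|$ give $R_{A,B}\preceq Q_{A\cup B}$. Adding the two inequalities completes the proof.
\end{proof}

\subsection{The weighted recursion}
We will use three standard facts about Hermitian matrices, see \cite{Carlen}. The map $X\mapsto\tr e^X$ is non-decreasing for $\preceq$, it is convex, and it obeys the Golden--Thompson inequality
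\[
\tr e^{X+Y}\ \le\ \tr\left(e^Xe^Y\right).
\]
We will also use the symmetry between the rows. Conjugation by the matrix of a permutation $\sigma$ of $[n]$ is an automorphism of $G$. It induces a unitary operator $V_\sigma$ on $\ell^2(G)$, which fixes the constants and satisfies
\begin{equation}\label{eq:symmetry}
V_\sigma\,s_{ij}V_\sigma^{-1}\ =\ s_{\sigma(i)\sigma(j)}.
\end{equation}

Starting from $[n]$, split each interval $S$ with $|S|\ge2$ into a left interval $A(S)$ of size $\lfloor|S|/2\rfloor$ and a right interval $B(S)$ of size $\lceil|S|/2\rceil$. Continue until only singletons remain, and let $\cT$ be the family of the $n-1$ intervals that were split. Define
\[
H:=\sum_{S\in\cT}Q_S,\qquad H^+:=\sum_{S\in\cT}|S|\,R_{A(S),B(S)},\qquad H^-:=\sum_{S\in\cT}|S|\,R_{B(S),A(S)}.
\]
The operator $H$ is the reweighted version of $Q_{[n]}$ announced in Section \ref{sec:strategy}. Both halves of $S$ have size at least $|S|/3$, so Proposition \ref{pr:block} gives
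\begin{equation}\label{eq:HH}
H^++H^-\ \preceq\ 80\,H.
\end{equation}

\begin{lemma}[Reweighting]\label{lm:weights}
For every $\theta\ge0$, we have $\tr e^{-2\theta Q_{[n]}}\le\tr e^{-\theta H}$.
\end{lemma}

\begin{proof}
If $a=\lfloor s/2\rfloor$ and $b=\lceil s/2\rceil$, then $a(a-1)+b(b-1)\le\frac12s(s-1)$. The number of ordered pairs lying in a common interval is thus at least halved at each generation, and
\[
\sum_{S\in\cT}|S|(|S|-1)\ \le\ 2n(n-1).
\]
Together with (\ref{eq:symmetry}), this shows that
\[
\frac1{n!}\sum_\sigma V_\sigma HV_\sigma^{-1}\ =\ \frac{\sum_{S\in\cT}|S|(|S|-1)}{n(n-1)}\,Q_{[n]}\ \preceq\ 2Q_{[n]}.
\]
The claim follows from the monotonicity, convexity and unitary invariance of $X\mapsto\tr e^X$.
\end{proof}

\begin{lemma}[Triangular factorization]\label{lm:triangular}
With $\beta=2\log m$, we have $\tr\big(e^{-\beta H^+}e^{-\beta H^-}\big)\le m^{2n}$.
\end{lemma}

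\begin{proof}
Fix $S\in\cT$, and abbreviate $U_S=U_{A(S),B(S)}$ and $R_S=R_{A(S),B(S)}$. By (\ref{eq:Pi}), we can write
\[
e^{-\beta|S|R_S}\ =\ \sum_Mm^{-2|S|\rk(M)}\,\Pi_M\ =\ \sum_{u\in U_S}k_S(u)\,u
\]
for some coefficients $k_S(u)$. A matrix $M$ of rank $r$ is the product of an $|A(S)|\times r$ matrix and an $r\times|B(S)|$ matrix, so there are at most $m^{r|S|}$ of them. Since $m^{|S|}\ge4$, we get
\begin{equation}\label{eq:kS}
0\ <\ k_S(I)\ =\ \frac1{|U_S|}\sum_Mm^{-2|S|\rk(M)}\ \le\ \frac1{|U_S|}\sum_{r\ge0}m^{-r|S|}\ \le\ \frac4{3|U_S|}.
\end{equation}

The operators $R_S$, $S\in\cT$, commute with one another. Indeed, $R_S$ is a linear combination of elements of $U_S$. If $S$ and $S'$ are disjoint, then $U_S$ and $U_{S'}$ commute elementwise. If $S'\subsetneq S$, then $U_{S'}$ is contained in $G_{A(S)}$ or in $G_{B(S)}$, and (\ref{eq:commute}) applies. Listing the intervals by non-increasing size, we deduce that
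\[
e^{-\beta H^+}\ =\ \prod_{S\in\cT}\ \sum_{u_S\in U_S}k_S(u_S)\,u_S.
\]
Each product $\prod_Su_S$ is an upper unitriangular matrix, and it equals $I$ only if every factor does. To see the latter, note that all the factors other than $u_{[n]}$ are block-diagonal with respect to the first splitting. So $u_{[n]}$ must be block-diagonal too, which forces $u_{[n]}=I$. The same argument then applies inside each half.

Thus $e^{-\beta H^+}$ is a linear combination of upper unitriangular matrices, in which the coefficient of $I$ is $\prod_Sk_S(I)$. Every pair $i<j$ is separated by exactly one splitting, so $\prod_S|U_S|=m^{n(n-1)/2}$. By (\ref{eq:kS}), this coefficient is positive and at most
\[
(4/3)^{n-1}\,m^{-n(n-1)/2}.
\]
The same holds for $e^{-\beta H^-}$, with lower unitriangular matrices. The product of an upper and a lower unitriangular matrix equals $I$ only if both do. Hence, by (\ref{eq:character}),
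\[
\tr\big(e^{-\beta H^+}e^{-\beta H^-}\big)\ \le\ |G|\,(16/9)^{n-1}\,m^{-n(n-1)}\ \le\ (2m)^n\ \le\ m^{2n},
\]
where we used $|G|\le m^{n^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:trace}]
Let $\beta=2\log m$. Applying in turn Lemma \ref{lm:weights}, the inequality (\ref{eq:HH}), the Golden--Thompson inequality and Lemma \ref{lm:triangular}, we obtain
\[
\tr e^{-160\beta Q_{[n]}}\ \le\ \tr e^{-80\beta H}\ \le\ \tr e^{-\beta(H^++H^-)}\ \le\ \tr\big(e^{-\beta H^+}e^{-\beta H^-}\big)\ \le\ m^{2n}.\qedhere
\]
\end{proof}

\subsection{Putting things together}\label{sec:final}
It remains to pass from $Q_{[n]}$ to $L$, and from continuous to discrete time. The first part of the next lemma is a well-known consequence of Theorem \ref{th:kassabov}, obtained by a symmetrization as in \cite{PZ}.

\begin{lemma}[Gap and comparison]\label{lm:gap}
Let $c_0=10^{-6}$. The spectral gap of $L$ is at least $c_0/n$, and
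\[
L\ \succeq\ \frac{c_0}{3n^2}\,Q_{[n]}.
\]
\end{lemma}

\begin{proof}
Let $f\in\ell^2(G)$ have mean zero. The vector $F:=(V_\sigma f)_\sigma$ lies in the direct sum of $n!$ copies of the space of mean-zero functions. The group $\SL_n(\Z)$ acts on this sum without non-zero invariant vectors, since it maps onto $G$. By (\ref{eq:symmetry}) and (\ref{eq:LQ}), every pair $i\ne j$ satisfies
\[
\|s_{ij}F-F\|^2\ =\ 2\,n!\,\langle f,Lf\rangle,\qquad\textrm{while}\qquad\|F\|^2\ =\ n!\,\|f\|^2.
\]
By Theorem \ref{th:kassabov}, the gap is at least $\frac12(42\sqrt n+860)^{-2}$, which exceeds $c_0/n$ for $n\ge3$.

Now let $i,j,k$ be distinct, and set $S=\{i,j,k\}$. On each coset $G_Sx$, the six transvections with indices in $S$ drive a copy of the walk on $\SL_3(\Z_m)$, whose gap is at least $c_0/3$. Every $G_S$-invariant function is fixed by $s_{ij}$. Therefore,
\[
\frac16\sum_{\substack{a,b\in S\\ a\ne b}}L_{ab}\ \succeq\ \frac{c_0}3\Big(\id-\frac1{|G_S|}\sum_{g\in G_S}g\Big)\ \succeq\ \frac{c_0}3\,Q_{ij}.
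\]
Averaging over $(i,j,k)$ gives $L\succeq\frac{c_0}{3n(n-1)}Q_{[n]}$.
\end{proof}

\begin{lemma}[Negative eigenvalues]\label{lm:negative}
Every eigenvalue $\lambda$ of $P$ satisfies $|\lambda|\le e^{-(1-\lambda)/25}$.
\end{lemma}

\begin{proof}
For $\lambda\ge0$, this follows from $\lambda\le e^{\lambda-1}$. For $\lambda<0$, we use the standard odd-cycle argument \cite{DS}. If $i,j,k$ are distinct, then
\[
s_{ij}\,s_{jk}\,s_{ij}^{-1}s_{jk}^{-1}s_{ik}^{-1}\ =\ I.
\]
Call the five factors $g_1,\ldots,g_5$. For any $f$, we have $2f=\sum_{l=1}^5(-1)^{l-1}g_1\cdots g_{l-1}(f+g_lf)$, and hence
\[
4\|f\|^2\ \le\ 5\sum_{l=1}^5\|f+g_lf\|^2.
\]
Averaging over $(i,j,k)$ turns the right-hand side into $50\langle f,(\id+P)f\rangle$. Thus $\lambda\ge-1+\frac2{25}$, and $|\lambda|\le e^{-2/25}\le e^{-(1-\lambda)/25}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:main}]
Set $T_0=\frac{960}{c_0}n^2\log m$. By Lemma \ref{lm:gap} and Proposition \ref{pr:trace}, we have $\tr e^{-T_0L}\le m^{2n}$. The eigenvalue $0$ of $L$ is simple and all the others are at least $c_0/n$. So, for $t\ge T_0$,
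\[
\tr e^{-tL}-1\ \le\ m^{2n}e^{-c_0(t-T_0)/n}\ =\ \exp\left(962\,n\log m-\frac{c_0t}n\right).
\]
With $C':=1924/c_0$, this gives
\begin{equation}\label{eq:heat}
\tr e^{-tL}-1\ \le\ e^{-c_0t/(2n)}\qquad\textrm{for all }t\ge C'n^2\log m.
\end{equation}
Now let $t\ge50C'n^2\log m$ be an integer, and note that $2\lfloor t/2\rfloor\ge t/2$. By (\ref{eq:trace}), Lemma \ref{lm:negative} and (\ref{eq:heat}),
\[
d_\infty(t)\ \le\ \tr P^{2\lfloor t/2\rfloor}-1\ \le\ \tr e^{-tL/50}-1\ \le\ e^{-c_0t/(100n)}.
\]
The right-hand side is below $1/2$, so both upper bounds in the theorem hold with $C=51C'$.
\end{proof}

\subsection{Projection argument}
The remaining statements rely on a simple observation. Suppose that $G$ acts transitively on two finite sets, and that there is an equivariant map from the first to the second. This map sends the walk to the walk, and the uniform law to the uniform law. Densities on the second set are therefore averages of densities on the first, and Jensen's inequality shows that the second walk has the smaller distance $d_q(t)$, for all $q$ and $t$.

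\begin{proof}[Proof of Corollary \ref{co:pr} and of the lower bound in Theorem \ref{th:main}]
For any $\omega\in\Omega$, the map $g\mapsto g\omega$ from $G$ to $\Omega$ is equivariant. The upper bound on $t_\infty(\Omega)$ thus follows from the one on $t_\infty$.

For the lower bound, let $W\subseteq\Z_m^n$ be the set of vectors whose entries generate $\Z_m$. By Euclid's algorithm, $G$ acts transitively on $W$. Moreover,
\[
|W|\ =\ m^n\prod_{p\mid m}\left(1-p^{-n}\right)\ \ge\ \frac45\,m^n,
\]
because the product of $1-p^{-3}$ over all primes exceeds $4/5$. Taking the first column maps $G$ equivariantly to $W$. Since $\Gamma$ has exponent $m$, it admits a surjective homomorphism onto $\Z_m$, and applying it entrywise maps $\Omega$ equivariantly to $W$. It is therefore enough to bound $t_2(W)$ from below.

Start the walk on $W$ from $w_0=(1,0,\ldots,0)$. It stays there as long as $j\ne1$ in the chosen pair $(i,j)$, which has probability $1-1/n$ at each step. Hence, on $W$,
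\[
d_2(t)^2\ \ge\ |W|\left(1-\frac1n\right)^{2t}-1\ \ge\ \frac45\,m^ne^{-2t/(n-1)}-1.
\]
Using $n\log m\ge3\log2$, we see that $d_2(t)\le1/2$ requires
\[
\frac{2t}{n-1}\ \ge\ n\log m-\log\frac{25}{16}\ \ge\ \frac34\,n\log m.
\]
Thus $t\ge\frac38n(n-1)\log m\ge\frac14n^2\log m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:spec}]
Let $T=C'n^2\log m$, so that $\tr e^{-TL}\le2$ by (\ref{eq:heat}). Each eigenvalue of $L$ in $[0,x]$ contributes at least $e^{-Tx}$ to this trace, which proves (a).

Part (b) is trivial if $D=1$. An irreducible representation of dimension $D>1$ occurs $D$ times among the mean-zero functions on $G$. So each eigenvalue $x$ of $L$ in that representation satisfies $1+De^{-Tx}\le2$, as required.

For (c), we use \cite[Corollary 3.11]{DSClsi}. It states that, for a finite reversible chain in continuous time, $\tls$ is at most twice the first time at which the $\ell^2$ distance to equilibrium is at most $1/e$ from every starting point. Here the square of that distance at time $T$ is $\tr e^{-2TL}-1$, which is less than $e^{-2}$ by (\ref{eq:heat}). Hence $\tls\le2T$. In the other direction, let $f$ be the indicator that the first column equals $w_0$. Then
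\[
\ent(f^2)=\frac{\log|W|}{|W|},\qquad\langle f,Lf\rangle=\frac1{n|W|},
\]
and so $\tls\ge n\log|W|\ge\frac34n^2\log m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} A.~Ben-Hamou. Mixing time of a matrix random walk generated by elementary transvections. 2025.

\bibitem{BHO} A.~Ben-Hamou and S.~Overgaard. Mixing time of the transvection walk on $\mathrm{SL}_n(\mathbb Z_p)$. arXiv:2610.25449, 2026.

\bibitem{BHP} A.~Ben-Hamou and Y.~Peres. Cutoff for a stratified random walk on the hypercube. \emph{Electron. Commun. Probab.} 23, 2018.

\bibitem{Burger} M.~Burger. Kazhdan constants for $\mathrm{SL}(3,\mathbb Z)$. \emph{J. Reine Angew. Math.} 413, 1991.

\bibitem{Carlen} E.~Carlen. Trace inequalities and quantum entropy: an introductory course. In \emph{Entropy and the Quantum}, Contemp. Math. 529, 2010.

\bibitem{CLMNO} F.~Celler, C.~Leedham-Green, S.~Murray, A.~Niemeyer and E.~O'Brien. Generating random elements of a finite group. \emph{Comm. Algebra} 23, 1995.

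\bibitem{CG} F.~Chung and R.~Graham. Stratified random walks on the $n$-cube. \emph{Random Structures Algorithms} 11, 1997.

\bibitem{DSClsi} P.~Diaconis and L.~Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6, 1996.

\bibitem{DSCgen} P.~Diaconis and L.~Saloff-Coste. Walks on generating sets of Abelian groups. \emph{Probab. Theory Related Fields} 105, 1996.

\bibitem{DS} P.~Diaconis and D.~Stroock. Geometric bounds for eigenvalues of Markov chains. \emph{Ann. Appl. Probab.} 1, 1991.

\bibitem{Gross} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.} 97, 1975.

\bibitem{GH} S.~Gurevich and R.~Howe. Rank and duality in representation theory. \emph{Jpn. J. Math.} 15, 2020.

\bibitem{Kassabov} M.~Kassabov. Kazhdan constants for $\mathrm{SL}_n(\mathbb Z)$. \emph{Internat. J. Algebra Comput.} 15, 2005.

\bibitem{LP} A.~Lubotzky and I.~Pak. The product replacement algorithm and Kazhdan's property (T). \emph{J. Amer. Math. Soc.} 14, 2001.

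\bibitem{PZ} I.~Pak and A.~\.Zuk. On Kazhdan constants and mixing of random walks. \emph{Int. Math. Res. Not.}, 2002.

\bibitem{PTZ} Y.~Peres, R.~Tanaka and A.~Zhai. Cutoff for product replacement on finite groups. \emph{Probab. Theory Related Fields} 177, 2020.

\bibitem{PS} N.~Pillai and A.~Smith. Mixing on $k$ columns of the transvection walk. arXiv:2605.27212, 2026.

\bibitem{Salez} J.~Salez. A sharp log-Sobolev inequality for the multislice. \emph{Ann. H. Lebesgue} 4, 2021.

\bibitem{Shalom} Y.~Shalom. Bounded generation and Kazhdan's property (T). \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 90, 1999.

\bibitem{Wang} X.~Wang. The asymptotically sharp logarithmic Sobolev constant for the all-transvection walk on $\mathrm{GL}_n(\mathbb F_2)$. arXiv:2611.41115, 2026.

\end{thebibliography}
\end{document}
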